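\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Capillary drops in convex containers]
{Convexity Theorems for Capillary Drops in Convex Containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study liquid drops at rest in zero gravity inside a convex container
whose walls they meet with contact angle $\pi$. We prove that every
embedded equilibrium is convex, provided that the container has a center
of symmetry or can hold a sphere with the mean curvature of the drop.
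Nothing is assumed about genus, contact set or stability. This extends
Alexandrov's soap bubble theorem to drops that are squeezed out of
spherical shape by any number of walls. In a polyhedral container of
either kind, a drop is determined up to translation by its mean curvature
and its areas of contact with the faces.
\end{abstract}

\maketitle

\section{Overview}

By Alexandrov's theorem \cite{Al}, a free liquid drop in equilibrium is a
ball, whatever topology one allows it at the outset. For drops supported by
planes, Finn and McCuan \cite{FM} showed that a disk-type interface is
spherical if it has at most two vertices, or three and a suitable sign of
the mean curvature. They also showed that with four vertices it need not
be. Further sphericity theorems are known for drops in a wedge
\cite{Mc,Pa,JWXZ}. These results concern supports that leave a drop free
to be spherical. A drop pressed between many walls has in general no
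explicit form, and one must ask what remains of the classical rigidity.
Could such a drop have handles, or consist of several lobes joined by
necks, or touch one wall in several places?

We take up this question for a non-wetting liquid, with contact angle
$\gamma=\pi$. The same equations govern a gas bubble in a tank of perfectly
wetting liquid; see \cite{Fi} for background. The \emph{container} is a
closed convex set $\cC\subset\R^3$, which may be smooth or polyhedral,
bounded or unbounded.

\medskip
\noindent\textbf{Equilibrium Condition.} \emph{A \emph{drop} is a bounded
connected open set $E\subset\cC$ of class $C^{1,1}$. On its boundary $\cS$,
the sum $k=\kappa_1+\kappa_2$ of the principal curvatures satisfies, for
some constant $H$,}
\begin{equation}\label{eq}
k=2H\ \text{ on }\cS\setminus\partial\cC,\qquad
k\le 2H\ \text{ a.e.\ on }\cS\cap\partial\cC .
\end{equation}

\noindent Curvatures are taken positive on a ball. Conditions (\ref{eq})
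are the first order conditions for area at fixed volume under the
constraint $E\subset\cC$, and $C^{1,1}$ is the natural regularity for this
obstacle problem. The quantity $2H-k$ is the pressure on the wall. For the
container we consider two alternatives.

\medskip
\noindent\textbf{Hypothesis A.} \emph{$\cC$ has a center: it is invariant
under a finite group of isometries with exactly one common fixed point.}

\medskip
\noindent\textbf{Hypothesis B.} \emph{$\cC$ contains a ball of radius
$1/H$.}

\medskip
Hypothesis A holds for every centrally symmetric convex set and for every
regular polyhedron. It requires no plane of symmetry. Hypothesis B
requires no symmetry at all. Our main result is that \emph{under either
hypothesis every drop is convex} (Theorems \ref{tA} and \ref{tB}). The drop
is then parallel to the solution of a Minkowski problem whose data are the
wall forces (Theorem \ref{tM}). When these forces vanish it is a ball, and
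the case $\cC=\R^3$ is Alexandrov's theorem.

Two lines of earlier work are close to ours. Alarc\'on and Souam
\cite{AS1,AS2} used the Minkowski problem and Bonnet's parallel surfaces to
construct convex drops in polyhedra, and they classified such drops under
the assumption of convexity. Our theorems show that for $\gamma=\pi$, in
the containers considered here, the embedded drops are their examples and
balls. Stredulinsky and Ziemer \cite{SZ} asked whether a set of
\emph{least} area and given volume in a convex body is convex, and proved
it when a largest inscribed ball touches the boundary along a great
circle. Rosales \cite{Ro} treated bodies of revolution, and Alter, Caselles
and Chambolle \cite{ACC} treated large volumes; for the related question of
Almgren see \cite{LM}. Those arguments compare a minimizer with other
sets. Here only the equation (\ref{eq}) is available.

Moving planes are obstructed by the walls, and the Heintze--Karcher
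inequality is sharp only for balls. We keep the idea of Montiel and Ros
\cite{MR} of confronting Minkowski's formula with an integration over inner
parallel surfaces. We carry that integration through the cut locus,
however, and obtain an inequality that is sharp for \emph{every} convex
drop. The Brunn--Minkowski theory then supplies the opposite inequality.

Section \ref{outline} describes the argument informally, and Section
\ref{ex} gives examples. The proofs occupy Sections \ref{main} and
\ref{B}, and Section \ref{form} describes the resulting shapes. One case
is not settled here: that of a container without a center whose inradius
lies in $[1/(2H),1/H)$.

\section{Outline of proof}\label{outline}

Scale so that $2H=1$, and consider the points of $E$ at distance greater
than $1$ from $\cS$. Where a ball of radius greater than $1$ touches the
free surface from inside, both principal curvatures are less than $1$.
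Their sum is $1$, so both are positive. It follows that each component of
the set considered is convex. We call the closures $K$ of these components
the \emph{lobes} of the drop.

Each lobe has a set $T$ of outer normals that occur only at its edges and
vertices. One may think of $T$ as the set of directions in which the rest
of the drop pulls on the lobe. With $h_K$ the support function, our main
inequality reads
\begin{equation}\label{virial}
\sum_K\int_{T}h_K\,dN+\cD\le0 .
\end{equation}
Here $\cD\ge0$ measures the part of the cut locus at distance less than $1$
from $\cS$. Mechanically, (\ref{virial}) says that necks draw the lobes
together. They could be kept apart only by the walls. Under either
hypothesis, mixed volume inequalities show that each integral in
(\ref{virial}) is nonnegative, so that the walls cannot do this. Hence
$\cD=0$. A unit ball then rolls freely inside $E$, and the observation with
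which we began shows that $E$ is convex.

\section{Examples}\label{ex}

Non-spherical drops are plentiful. Let $n_j$ be distinct unit vectors and
let $W_j>0$ satisfy $\sum W_jn_j=0$. By \cite{AS1} there is a convex drop
with $2H=1$ that touches planes with normals $n_j$ in regions of area
$W_j$. Centrally symmetric data give centrally symmetric containers, in
general with no mirror plane. Six large equal areas on the faces of a cube
give a non-spherical drop for which both hypotheses hold.

The conclusion fails for every contact angle $\gamma\in(0,\pi)$. An
unduloid with a sufficiently thin neck meets suitable planes orthogonal to
its axis in the angle $\gamma$. Two such planes, many periods apart, bound
a slab that satisfies both hypotheses and contains a non-convex embedded
equilibrium. Embeddedness is also needed, as Wente's tori \cite{We} show.

\section{The drop and its cut locus}\label{main}

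\subsection{Preliminary lemmas}
Let $N$ be the outer unit normal of $\cS$, and let $t(x)$ be the distance
from $x\in\bar E$ to $\cS$. For $y\in\cS$ put
$$r(y)=\max\{\tau:\ y-\tau N(y)\in\bar E,\ t(y-\tau N(y))=\tau\},\qquad
y^*=y-r(y)N(y).$$
Then $r\kappa_i\le1$ wherever the curvatures exist. In the coordinates
$x=y-tN(y)$, $0\le t<r(y)$, which cover almost all of $E$, the volume
element is $J\,dA\,dt$ with $J=(1-t\kappa_1)(1-t\kappa_2)$.

The free surface $\cS\setminus\partial\cC$ is smooth. At a contact point
$y\in\cS\cap\partial\cC$ we have
\begin{equation}\label{supp}
\cC\subset\{x:\ x\cdot N(y)\le y\cdot N(y)\},
\end{equation}
so $\kappa_1,\kappa_2\ge0$ at almost every such point. Minkowski's formula
$2|\cS|=\int k\,y\cdot N\,dA$ can be written
\begin{equation}\label{mink}
2|\cS|=6H|E|-\int_\cS(2H-k)\,y\cdot N\,dA .
\end{equation}
With the origin in $E$ this shows that $H>0$. \emph{From now on we scale
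so that $2H=1$.} Thus $0\le k\le1$. Let $B$ be the closed unit ball and
$\cC_1=\{x:x+B\subset\cC\}$.

\begin{lemma}\label{ball}
We have $\max t\ge1$. In particular $\cC_1$ is not empty.
\end{lemma}
\begin{proof}
Put the origin at a point where $t$ attains its maximum $\rho$. By
(\ref{supp}), (\ref{mink}) and $J\le(1-tk/2)^2$,
$$\int_\cS\big(2+\rho(1-k)\big)dA\le3|E|
\le\int_\cS3\int_0^\rho(1-tk/2)^2\,dt\,dA .$$
If $\rho<1$, the right integrand is smaller than the left one for $k=0$ and
for $k=1$. It is convex in $k$, so the same holds for all $k\in[0,1]$, a
contradiction.
\end{proof}

We use Tietze's theorem \cite[Part IV]{Va}: a connected open set is convex
if near each boundary point it lies on one side of a plane through that
point. We also use the following facts about convex bodies, for which see
\cite{Sc}. Let $S_K$ be the area measure of $K$ on the unit sphere, $dN$
the spherical measure, $V$ the mixed volume, and $M(K)=\int h_K\,dN$.

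\begin{itemize}
\item[(i)] $3V(K,K,L)=\int h_L\,dS_K$. If $|L|\ge|K|>0$, then
$V(K,K,L)\ge|K|$, with equality only for translates. A body with interior
is determined up to translation by $S_K$.
\item[(ii)] $M(K)=\frac12\int_{\partial K}(\kappa_1+\kappa_2)\,dA$ for
smooth $K$. In general,
$|K+B|=|K|+|\partial K|+M(K)+|B|$, $M(K)^2\ge4\pi|\partial K|$ and
$|\partial K|^3\ge36\pi|K|^2$.
\item[(iii)] (Alexandrov--Fenchel) $V(K,K,L)^2\ge|K|\,V(K,L,L)$. If $V$ is
extended linearly to differences $f$ of support functions and $L$ has
interior, then $V(f,1,L)=0$ implies $V(f,f,L)\le0$.
\end{itemize}

\begin{lemma}\label{lobes}
Let $U$ be a component of $\{t>1\}$. The lobe $K=\bar U$ is a convex subset
of $\cC_1$, and $t=1+\dist(\cdot,\partial K)$ on $K$. Let $\cS_K$ be the
set of $y$ with $r(y)>1$ and $y^*\in U$, and let $\mu_K$ be the image under
$N$ of the measure $(1-k)\,dA$ on $\cS_K$. Then
$h_K(N(y))=y\cdot N(y)-1$ on $\cS_K$, and there is a measurable set $T$ of
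unit vectors such that
\begin{equation}\label{area}
S_K=(1-\mathbf 1_T)\,dN+\mu_K .
\end{equation}
For every compact convex $L\subset\cC_1$,
\begin{equation}\label{press}
h_L\le h_K\quad\mu_K\text{-almost everywhere.}
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau>1$, let $x$ be a boundary point of a component of $\{t>\tau\}$,
and let $y=x+\tau N$ be a nearest point on $\cS$. Near $y$, the drop lies
behind its tangent plane at $y$. At a contact point this is (\ref{supp}).
At a free point it holds because $\kappa_i\le1/\tau<1$ and $k=1$ force
$\kappa_i>0$. If $x'$ is near $x$ and $(x'-x)\cdot N\ge0$, then
$x'+\tau N\notin E$, and so $t(x')\le\tau$. By Tietze's theorem the
component is convex. Since $U$ is an increasing union of such components,
it is convex. The formula for $t$ holds because $t$ is $1$-Lipschitz and
decreases at unit rate along a shortest segment to $\cS$.

By this formula, $y\mapsto y-N(y)$ maps $\cS_K$ bijectively, preserving
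normals, onto the set of points at which $\partial K$ is touched by a ball
from inside. That set has full measure in $\partial K$. The Jacobian of the
map is $\kappa_1\kappa_2+(1-k)$, and $\kappa_i\ge0$ on $\cS_K$. Almost
every unit vector is normal to $K$ at only one point. By the area formula,
the image of $\kappa_1\kappa_2\,dA$ under $N$ is therefore $dN$ restricted
to $N(\cS_K)$. This proves (\ref{area}). Finally, $1-k$ vanishes off the
contact set, so (\ref{press}) follows from (\ref{supp}).
\end{proof}

By (i) and (\ref{area}), the integral in (\ref{virial}) has two forms:
\begin{equation}\label{X}
X(K):=\int_Th_K\,dN=M(K)-3|K|+\int h_K\,d\mu_K .
\end{equation}

\medskip
To integrate over the cut locus we use the graph of a subdifferential, a
device developed in \cite{Fu,AA}. Put $u=-t$, continued outside $E$ as the
distance to $\cS$. For some $\Lambda$, the function $u+\Lambda|x|^2/2$ is
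locally convex near $\bar E$. The subdifferential $\partial u(x)$ is the
convex hull of the normals at the points of $\cS$ nearest to $x$, and the
set where it has dimension at least two is countably $1$-rectifiable
\cite{CS}. Let
$$\Gamma=\{(x,p):\ x\in\bar E,\ p\in\partial u(x)\}.$$
Minty's coordinates $\xi=p+(\Lambda+1)x$ make $\Gamma$ a compact oriented
Lipschitz $3$-manifold with boundary $\{(y,N(y))\}$. In these coordinates
$x(\xi)$ is locally the gradient of a convex function. On $\Gamma$ we have
$du=p\cdot dx$.

At almost every point, then, $\Gamma$ has a positive orthonormal tangent
basis $(a_ie_i,b_ie_i)$, $i=1,2,3$. Here $e_i$ is a positive orthonormal
basis of $\R^3$, $a_1\ge a_2\ge a_3\ge0$, and $b_i=1$ if $a_i=0$. We call
the number of nonzero $a_i$ the \emph{rank}. On the span of the
corresponding $e_i$ we define the symmetric matrix $A$ by
$Ae_i=(b_i/a_i)e_i$.

Suppose that a $3$-form becomes $P(A)\,dx_1dx_2dx_3$ under the substitution
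$dp=A\,dx$. By multilinearity, its value on the tangent basis is
\begin{equation}\label{rule}
a_1a_2\frac{\partial P}{\partial A_{33}}\ \text{ at rank }2,\qquad
a_1\frac{\partial^2P}{\partial A_{22}\,\partial A_{33}}\ \text{ at rank }1,
\end{equation}
the derivatives being taken at diagonal matrices. At rank $0$ the value is
zero if every term of the form contains some $dx_i$. This will always be
the case below.

We divide $\Gamma$ into its regular part
$\Gamma^r=\{(y-tN(y),N(y)):0\le t<r(y)\}$ and the remainder $\Gamma^s$. On
$\Gamma^r$, almost everywhere, $Ap=0$ and the other eigenvalues of $A$ are
$\kappa_i/(1-t\kappa_i)$. Finally we set
$$s=\max(1-t,0),\qquad\beta=1-s^2 .$$
Then $ds=p\cdot dx$ where $t<1$, and $ds=0$ almost everywhere else on
$\Gamma$.

\begin{lemma}\label{rank}
Almost every point of $\Gamma^s$ has rank at most $2$. Let a null set in
$\cS$ be given. At almost every point $(x,p)\in\Gamma^s$ of rank $2$, the
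point $x$ has exactly two nearest points $y_\pm$, both outside that null
set. After rotating $e_1,e_2$ in their plane, we have
$$N(y_\pm)=\cos\vartheta\,e_2\pm\sin\vartheta\,e_3,\qquad
0<\vartheta\le\pi/2 .$$
If $t\le1$, the quadratic form
$$Z=\beta A+s(I-p\otimes p)\quad\text{on }e_3^\perp$$
is nonnegative. If also $k(y_+)=k(y_-)=1$, then $\det Z\ge\sin^2\vartheta$.
\end{lemma}
\begin{proof}
The points of $\Gamma^s$ with $|p|=1$ form a Lipschitz image of the null
set $\{t=r(y)\}\subset\cS\times\R$, and can be ignored. The other points
lie over the null set where $u$ is not differentiable. By the area formula
they have rank at most $2$ almost everywhere. The area formula on
coordinate planes in $\xi$ shows likewise that over an
$\mathcal H^2$-null set the rank is at most $1$ almost everywhere.

Three distinct unit vectors are not collinear, so the set of $x$ with three
or more nearest points is $\mathcal H^2$-null. Next, consider those $y$
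whose maximal inscribed ball touches $\cS$ again at distance at least
$\delta$ from $y$. For them,
$$\frac1{r(y)}=\max_{z\in\cS}\frac{2(y-z)\cdot N(y)}
{\max(|y-z|,\delta)^2},$$
so $y\mapsto y^*$ is Lipschitz on this set. Letting $\delta\to0$, we see
that the points having two nearest points, one of them in a given null
set, also form an $\mathcal H^2$-null set. We may thus assume that $N$ is
differentiable at $y_\pm$ and that $p=\theta N_++(1-\theta)N_-$, with
$N_\pm=N(y_\pm)$ and $0<\theta<1$. The vector $(0,N_+-N_-)$ is tangent to
$\Gamma$, so $N_+-N_-$ is parallel to $e_3$.

Given $e\perp e_3$, take a Lipschitz curve $(x(\tau),p(\tau))$ in $\Gamma$
through $(x,p)$ with initial velocity $(e,Ae)$. Put $w=x(\tau)-x$.
Integration of $du=p\cdot dx$ gives
$$u(x+w)=u(x)+p\cdot w+\tfrac12\tau^2A(e,e)+o(\tau^2).$$
Let $\mathrm{II}_\pm$ be the second fundamental form at $y_\pm$, and let
$e_\pm$ be the projection of $e$ on $N_\pm^\perp$. For $v\perp N_\pm$ we
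estimate the distance from $x+w$ to $\cS$ by means of the point
$y_\pm+\tau v-\frac12\tau^2\mathrm{II}_\pm(v,v)N_\pm+o(\tau^2)$ of $\cS$.
The result is
$$u(x+w)\ge u(x)+N_\pm\cdot w+\tfrac12\tau^2
\Big(\mathrm{II}_\pm(v,v)-\frac{|v-e_\pm|^2}{t}\Big)+o(\tau^2).$$
We average the two estimates with weights $\theta,1-\theta$, and maximize
over $v$ in each. The projections $e\mapsto e_\pm$ have Jacobian
$\sin\vartheta\neq0$, so finiteness of $A$ excludes $t\kappa_i=1$. We
obtain $A\ge\theta A_++(1-\theta)A_-$, where $A_\pm$ is the pullback by the
projection of the form with eigenvalues $\kappa_i/(1-t\kappa_i)$ at
$y_\pm$.

Since $p\cdot e=N_\pm\cdot e$, it follows for $t\le1$ that
$Z\ge\theta Z_++(1-\theta)Z_-$, where $Z_\pm$ is the pullback of the form
with eigenvalues
$$\frac{\beta\kappa_i}{1-t\kappa_i}+s=\frac{1-t(1-\kappa_i)}{1-t\kappa_i}.$$
At a contact point these are nonnegative, because $\kappa_i\ge0$. If $k=1$
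they are $(1-t\kappa_2)/(1-t\kappa_1)$ and its reciprocal, and then
$Z_\pm>0$ and $\det Z_\pm=\sin^2\vartheta$. The lemma follows from the
concavity of $\sqrt{\det}$ on nonnegative $2\times2$ matrices.
\end{proof}

Below, smooth forms in the variables $(x,p,s)$ are regarded as forms on
$\Gamma$ by pullback under a Lipschitz map, so that Stokes' theorem applies
to them. For vector-valued $1$-forms we write
$(\eta\times\zeta)_i=\sum\epsilon_{ijl}\,\eta_j\wedge\zeta_l$. This product
is symmetric. On $\cS$,
$$dy\times dy=2N\,dA,\quad dN\times dy=kN\,dA,\quad
dN\times dN=2\kappa_1\kappa_2N\,dA .$$

\begin{lemma}\label{stokes}
If such a $2$-form $\omega$ equals $g(y,t)\,dA$ on $\Gamma^r$, then
$$\int_{\Gamma^s}d\omega=\int_\cS g(y,r(y))\,dA .$$
\end{lemma}
\begin{proof}
The integral of $d\omega$ over $\Gamma$ is $\int g(y,0)\,dA$. On $\Gamma^r$
we have $d\omega=g_t\,dt\wedge dA$, and $-dt\wedge dA$ is positive. The
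integral over $\Gamma^r$ is thus $\int\big(g(y,0)-g(y,r(y))\big)dA$.
\end{proof}

We show next that the drop presses on the wall only where a unit ball fits
inside it.

\begin{lemma}\label{wall}
We have $k=1$ almost everywhere on $\{r<1\}$.
\end{lemma}
\begin{proof}
With $\eta=dx-p\,ds$, consider the closed vector-valued form
\begin{align*}
\Xi&=d\big(\tfrac12\beta\,p\times dp+s\,p\times dx\big)-\tfrac12dx\times dx\\
&=\tfrac12\beta\,dp\times dp+s\,dp\times\eta-\tfrac12\eta\times\eta .
\end{align*}
On $\Gamma^r\cap\{t<1\}$ we have $\eta=dy-t\,dN$, $s+t=1$ and
$\beta=2st+t^2$. Hence $\Xi=(k-1)N\,dA$ there.

Let $\psi$ be a smooth convex function that vanishes near $\cC_1$, and so
near $\{t\ge1\}$. Put $\omega=\nabla\psi\cdot\Xi$. By (\ref{rule}), the
value of $d\omega$ is
$$a_1a_2\,(\psi_{11}Z_{22}-2\psi_{12}Z_{12}+\psi_{22}Z_{11})
\ \text{ at rank }2,\qquad a_1\beta\,\psi_{11}\ \text{ at rank }1 .$$
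Both are nonnegative by Lemma \ref{rank}. Lemma \ref{stokes} gives
$$\int_\cS(1-k)\,\nabla\psi(y^*)\cdot N\,dA\le0 .$$
Let $\Pi$ be the nearest point projection onto $\cC_1$. By mollifying
$\frac12(\dist(\cdot,\cC_1)-\epsilon)_+^2$ and letting $\epsilon\to0$, we
may replace $\nabla\psi(x)$ by $x-\Pi x$. If $r\ge1$, then $y^*=\Pi y^*$.
At a contact point with $r<1$, (\ref{supp}) gives
$(y^*-\Pi y^*)\cdot N\ge1-r>0$. Since $1-k\ge0$, the lemma follows.
\end{proof}

We come to the main estimate.

\begin{lemma}\label{key}
There is a number $\cD\ge0$ such that, for any origin in $\cC_1$,
$$\sum_KX(K)+\cD\le0 ,$$
the sum being over all lobes. If $\cD=0$, then almost every point of
$\Gamma^s\cap\{t<1\}$ has rank $0$.
\end{lemma}
\begin{proof}
Fix $\lambda\in(0,1)$ and put
$$\alpha=\lambda\beta,\qquad m=\frac1{1-\alpha(1-|p|^2)},$$
$$\Omega=\tfrac12\beta m\;p\cdot(dp\times dx)+s\;p\cdot(dx\times dx).$$
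Note that $m\ge1$ and $1-\alpha\ge s^2$ on $\Gamma$. On $\partial\Gamma$ we
have $\Omega=2\,dA$, so
\begin{equation}\label{total}
\int_\Gamma d\Omega=2|\cS| .
\end{equation}
When $dp=A\,dx$, the form $\Omega$ is the flux form of the field
$\frac12\beta mY+2sp$, where $Y=(\tr A)p-Ap$. We have the identities
$$\operatorname{div}Y=2\tr\cof A,\qquad
Ap\cdot Y=|p|^2\tr\cof A-\cof A(p,p).$$
Where $t<1$, moreover, $\nabla(\beta m)=-2m^2(sp+\alpha\beta Ap)$. The
polynomial $P$ that belongs to $d\Omega$ is therefore
\begin{equation}\label{P}
\begin{split}
P={}&\beta m^2\big[(1-\alpha)\tr\cof A+\alpha\cof A(p,p)\big]\\
&-sm^2\big[|p|^2\tr A-A(p,p)\big]+2s\tr A+2|p|^2 .
\end{split}
\end{equation}
Where $t\ge1$ only the first line is present. We estimate four parts of
the integral (\ref{total}).

\smallskip
\emph{The regular part with $t<1$.} Here $m=1$ and $Ap=0$, so
$$PJ=\beta\kappa_1\kappa_2+s(k-2t\kappa_1\kappa_2)+2J=3J+k-1 .$$
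The set $\{t=1\}$ has zero volume, and $(1-k)\min(r,1)=1-k$ by Lemma
\ref{wall}. This part therefore contributes exactly
\begin{equation}\label{reg}
3|E|-3\sum_K|K|-\int_\cS(1-k)\,dA .
\end{equation}

\smallskip
\emph{The singular part with $t<1$.} At rank $1$, the derivative in
(\ref{rule}) is $\beta m^2(1-\alpha+\alpha p_1^2)\ge\beta s^2$. At rank $2$
we use the frame of Lemma \ref{rank}, and put $\sigma=\sin\vartheta$ and
$\Delta=(1-\alpha\sigma^2)^{1/2}$. Then $Z_{11}=\beta A_{11}+s$ and
$Z_{22}=\beta A_{22}+s\sigma^2$, and (\ref{P}) gives
\begin{align*}
\frac{\partial P}{\partial A_{33}}
&=\beta m^2\big[\Delta^2A_{11}+(1-\alpha)A_{22}\big]-sm^2(1-\sigma^2)+2s\\
&=m^2\big[\Delta^2Z_{11}+(1-\alpha)Z_{22}-2s\Delta^2\big]+2s .
\end{align*}
By Lemmas \ref{rank} and \ref{wall}, $Z\ge0$ and $Z_{11}Z_{22}\ge\sigma^2$
almost everywhere. The first two terms in the last bracket thus add up to
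at least $2s\sigma\Delta$, and
$$\frac{\partial P}{\partial A_{33}}\ge
2s\big[1-m^2\Delta(\Delta-\sigma)\big].$$
If $\Delta\le\sigma$ this is at least $2s$. If $\Delta>\sigma$ we use
$1/m=\Delta^2+\alpha p_3^2\ge\Delta^2$ to bound it below by
$$2s\,\frac{\Delta^3-\Delta+\sigma}{\Delta^3}
=\frac{2s\sigma(1-\alpha\sigma\Delta)}{\Delta^3}\ge2s^3\sigma .$$
Define $\cD$ as the integral over $\Gamma^s\cap\{t<1\}$ of the function
equal to $2s^3\sigma a_1a_2$ at rank $2$, to $\beta s^2a_1$ at rank $1$,
and to $0$ at rank $0$. This part contributes at least $\cD$. The number
$\cD$ is independent of $\lambda$ and has the property stated in the lemma.

\smallskip
\emph{The part with $t=1$.} Its intersection with $\Gamma^r$ is null. On
$\Gamma^s$, the formulas just given, with $s=0$, together with $Z\ge0$ show
that $d\Omega\ge0$.

\smallskip
\emph{The part over the interior of a lobe $K$.} Here $u$ is convex by
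Lemma \ref{lobes}. Hence all $b_i\ge0$, and $d\Omega\ge0$. We claim that
the lower limit of this contribution, as $\lambda\to1$, is at least $M(K)$.

Let $4\epsilon$ be less than the inradius of $K$. Choose a smooth
nonincreasing function $\phi$, equal to $1$ below $-1-2\epsilon$ and to $0$
above $-1-\epsilon$. The contribution is at least $\int\phi(u)\,d\Omega$.
Extend $u$ from $K$ to a convex function on $\R^3$ by means of the signed
distance to $\partial K$, and let $u_j$ be mollifications converging to it.
The Minty parametrizations of the graphs of $\nabla u_j$ are uniformly
Lipschitz and converge locally uniformly. By the weak continuity of minors,
$\int\phi(u)\,d\Omega$ is the limit of the corresponding integrals for
$u_j$.

For the smooth function $u_j$, the quantity $p\cdot Y$ is $|p|^3$ times the
curvature sum $k_j$ of the level surface. Stokes' theorem and the coarea
formula give
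$$\int\phi(u_j)\,d\Omega=\int|\phi'(\tau)|
\int_{\{u_j=\tau\}}m|p|^2\,\frac{k_j}2\,dA\,d\tau .$$
For large $j$ these level surfaces are convex and enclose
$K^\epsilon=\{x\in K:t\ge1+3\epsilon\}$. By convexity,
$|p|\ge\delta:=\epsilon/\operatorname{diam}K$ on them. By (ii), the
integral is at least
$M(K^\epsilon)\,\delta^2/(1-\lambda+\lambda\delta^2)$. The claim follows
on letting $\lambda\to1$ and then $\epsilon\to0$.

\smallskip
We now add the four parts and let $\lambda\to1$, using Fatou's lemma for
the sum over the lobes. By (\ref{mink}), (\ref{total}) and (\ref{reg}),
$$\sum_K\big(M(K)-3|K|\big)+\int_\cS(1-k)(y\cdot N-1)\,dA+\cD\le0 .$$
If the origin lies in $\cC_1$, the integrand is nonnegative by
(\ref{supp}). The sets $\cS_K$ are disjoint, and the integral over $\cS_K$
is $\int h_K\,d\mu_K$. The lemma follows from (\ref{X}).
\end{proof}

\begin{corollary}\label{crit}
Suppose that for some origin in $\cC_1$ every lobe satisfies $X(K)\ge0$.
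Then $E$ is convex, $r\ge1$ on $\cS$, and $X(K)=0$ for every lobe.
\end{corollary}
\begin{proof}
By Lemma \ref{key}, all $X(K)$ and $\cD$ vanish. Consider
$$\omega=s^2\,p\cdot\big(dx\times dx+(1-s)\,dp\times dx\big).$$
Its differential vanishes where $s=0$ and at points of rank $0$, hence
almost everywhere on $\Gamma^s$. On $\Gamma^r$ we find
$\omega=s^2(2-tk)\,dA$. Lemma \ref{stokes} gives
$$\int_{\{r<1\}}(1-r)^2(2-rk)\,dA=0 .$$
Thus $r\ge1$ almost everywhere, and so everywhere, since $\{r\ge1\}$ is
closed. On the free surface we now have $\kappa_i\le1$ and $k=1$, so
$\kappa_i\ge0$. The same holds almost everywhere on the contact set. A
$C^{1,1}$ function with almost everywhere nonnegative Hessian is convex.
Hence $E$ is locally convex, and it is convex by Tietze's theorem.
\end{proof}

\subsection{Main theorem, containers with a center}

\begin{theorem}\label{tA}
Under Hypothesis A, every drop is convex.
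\end{theorem}
\begin{proof}
Take the center as origin, and let $\cG$ be the group. The average of any
$\cG$-orbit is fixed by $\cG$, and so is the origin. Since $\cC_1$ is
convex, invariant and nonempty, it contains the origin. For a lobe $K$ form
the Minkowski average
$$L=\frac1{|\cG|}\sum_{g\in\cG}gK .$$
Then $0\in L\subset\cC_1$ and $M(L)=M(K)$. By (\ref{area}) and
(\ref{press}),
$$3V(K,K,L)\le M(K)-\int_Th_L\,dN+\int h_K\,d\mu_K .$$
In view of (\ref{X}), this says
\begin{equation}\label{sym}
X(K)\ge\int_Th_L\,dN+\frac3{|\cG|}\sum_{g\in\cG}\big(V(K,K,gK)-|K|\big).
\end{equation}
The right side is nonnegative, by (i) and because $h_L\ge0$. Corollary
\ref{crit} applies.
\end{proof}

\section{Containers without symmetry}\label{B}

Under Hypothesis B we compare each lobe with a ball.

\begin{theorem}\label{tB}
Under Hypothesis B, every drop is convex.
\end{theorem}
\begin{proof}
In our scaling $\cC$ contains a ball of radius $2$. With its center as
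origin, $B\subset\cC_1$. Let $K$ be a lobe, and write $f=h_K-1=f_+-f_-$. By
(\ref{press}), $f\ge0$ almost everywhere for $\mu_K$. We show that
$X(K)\ge0$.

If $|\partial K|\le4\pi$, then (ii) gives
\begin{equation}\label{small}
M(K)\ge(4\pi|\partial K|)^{1/2}\ge
\big(|\partial K|^3/4\pi\big)^{1/2}\ge3|K| ,
\end{equation}
and the second form of (\ref{X}) is nonnegative. If $f_-\equiv0$, the first
form is nonnegative. So assume that $|\partial K|>4\pi$ and
$f_-\not\equiv0$.

Put $Q(g,g')=3V(g,g',K+B)$. By multilinearity and (\ref{area}),
\begin{equation}\label{Q}
Q(f,g)=3V(g,K,K)-3V(g,B,B)=\int g\,d\mu_K-\int_Tg\,dN .
\end{equation}
The functions $f_\pm$ are differences of support functions, since
$\max(h_K,1)$ is a support function. Also $Q(f_+,f_-)=0$. Indeed, for a
smooth body $L$ with $R=\nabla^2h_L+h_LI$ on the sphere, one has
$$6V(g,g',L)=\int\big(gg'\tr R-\cof R(\nabla g,\nabla g')\big)dN .$$
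This vanishes for the pair $f_+,f_-$, and $K+B$ is a limit of such bodies.

It now follows from (\ref{Q}) that $Q(f_-,f_-)=\int_Tf_-\,dN\ge0$. Put
$q_\pm=Q(f_\pm,1)$. Since mixed area measures are nonnegative,
$q_-\ge\int f_-\,dN>0$. By (\ref{Q}), $q_+-q_-=|\partial K|-4\pi>0$. The
function $q_-f_+-q_+f_-$ is $Q$-orthogonal to $1$, so (iii) yields
$$q_-^2\,Q(f_+,f_+)+q_+^2\,Q(f_-,f_-)\le0 .$$
Therefore $Q(f,f)=Q(f_+,f_+)+Q(f_-,f_-)\le0$. By (\ref{Q}) once more,
$$X(K)\ge\int_Tf\,dN\ge\int f\,d\mu_K\ge0 .$$
Corollary \ref{crit} completes the proof.
\end{proof}

\section{The form of the drops}\label{form}

Convexity places the drops within reach of the Minkowski problem, in the
manner of \cite{AS1,AS2}. Let $\mu$ be the image under $N$ of the measure
$(1-k/2H)\,dA$ on $\cS$. Thus $2H\mu$ is the distribution, by direction, of
the force that the drop exerts on the container.

\begin{theorem}\label{tM}
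Assume Hypothesis A or B. Then $\bar E=K+(2H)^{-1}B$, where $K$ is a convex
body with
$$S_K=(2H)^{-2}\,dN+\mu .$$
The drop is determined up to translation by $H$ and $\mu$. It is also
determined up to translation by $\cC$, $H$ and its volume. Under Hypothesis
A, a translate of the drop is invariant under the given group.
\end{theorem}
\begin{proof}
Let $2H=1$ and $K=\{t\ge1\}$. Since $E$ is convex and $r\ge1$, the set $K$
is convex and $\bar E=K+B$. For $0\le\tau<1$, the area measure of
$K+(1-\tau)B$ is the image under $N$ of
$(1-\tau\kappa_1)(1-\tau\kappa_2)\,dA$. The image of
$\kappa_1\kappa_2\,dA$ is $dN$. Letting $\tau\to1$ gives $S_K=dN+\mu$. In
particular $K$ has interior and is the only lobe, and by (i) it is
determined by $\mu$ up to translation. Under Hypothesis A, the equality
$X(K)=0$ in (\ref{sym}) shows that each $gK$ is a translate of $K$. Hence
$K$ is a translate of the invariant body $L$.

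It remains to consider two drops $K+B$ and $K'+B$ in the same container,
with $2H=1$ for both. Suppose that they are not translates and that
$|K'|\ge|K|$. Put $f=h_{K'}-h_K$, and let $V_j$ be the mixed volume of $j$
copies of $K'$ and $3-j$ copies of $K$. By (\ref{supp}) we have
$\int f\,d\mu\le0\le\int f\,d\mu'$. Together with (i), this gives
$$0<3(V_1-V_0)\le M(K')-M(K)\le3(V_3-V_2).$$
Since $V_2^2\ge V_1V_3$, the sequence $V_j$ is strictly increasing. For the
form $Q=3V(\cdot,\cdot,K+K')$ we thus have
$$Q(f,f)=3(V_3-V_2-V_1+V_0)\ge0,\qquad Q(f,h_K)=3(V_2-V_0)>0 .$$
If $Q(f,1)=|\partial K'|-|\partial K|$ were negative, some $g=f+ch_K$ with
$c>0$ would satisfy $Q(g,1)=0$ and $Q(g,g)>0$, contrary to (iii). So
$|\partial K'|\ge|\partial K|$. By (ii), $|K'+B|>|K+B|$.
\end{proof}

For drops on support planes the result takes the following form.

\begin{corollary}
Let $\cC$ be a convex polyhedron with outer face normals $n_j$, and let $E$
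be a drop for which Hypothesis A or B holds. Then $\cS$ is topologically a
sphere and meets each face in a convex set, possibly empty. The areas $W_j$
of these sets satisfy $\sum W_jn_j=0$, and together with $H$ they determine
the drop up to translation. The drop is a ball if and only if all $W_j$
vanish.
\end{corollary}
\begin{proof}
On a face, $k=0$ almost everywhere, so $\mu=\sum W_j\delta_{n_j}$. Apply
Theorems \ref{tA}--\ref{tM} and the identity $\int N\,dS_K=0$.
\end{proof}

Lemmas \ref{ball}--\ref{key} hold in every convex container, and they
restrict any drop that our theorems do not cover. If a non-convex drop
exists, its container has no center, and has inradius at least $1/(2H)$
and less than $1/H$. In the scaling $2H=1$, at least two of its lobes have
area greater than $4\pi$. For otherwise we could place the origin in the
one such lobe, or anywhere in $\cC_1$ if there is none, and (\ref{X}) and
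(\ref{small}) would make every $X(K)$ nonnegative. We have not been able to
exclude these configurations, but we expect that they do not occur.

\begin{conjecture}
Every drop in a convex container is convex.
\end{conjecture}

\end{document}
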